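# Between Poisson and Wigner–Dyson statistics: The Breit–Wigner width as an exact exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of levels in a long energy interval for a random diagonal matrix perturbed by a GOE, GUE or GSE matrix. The Breit–Wigner width $\Gamma$, in units of the mean level spacing, is arbitrary. We prove that the probability of finding exactly $n$ levels in an interval of length $r\to\infty$ equals the Poisson probability times $r^{-(\Gamma/\pi)(1-n/r)^2}$ times a positive amplitude depending on $n/r$. The relative error vanishes uniformly for bounded $n/r$. In particular, the spacing distribution has the tail $s^{-\Gamma/\pi}e^{-s}$. We also prove that the number variance is $r-(2\Gamma/\pi)\ln r+{\rm const}+o(1)$ in all three symmetry classes. The proofs use Dyson's Brownian motion and involve no expansion in $\Gamma$ or $1/\Gamma$.

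## I. Introduction

Independent energy levels acquire correlations as soon as they are coupled. The simplest model of this process is that of Rosenzweig and Porter [1],

$$H=H_0+\alpha H_1 . \tag{1.1}$$

Here $H_0$ is an $N\times N$ diagonal matrix with independent entries, and $H_1$ belongs to the Gaussian ensemble with Dyson index $\beta=1,2$ or $4$. The model has been applied to atomic and nuclear spectra and to interacting particles in disordered media. The crossover from Poisson to Wigner–Dyson statistics occurs when $\alpha$ is comparable to the mean level spacing $D$. It is measured by the Breit–Wigner width $\Gamma$ in units of $D$.

For $\beta=2$, exact correlation functions were obtained by Pandey [2], Guhr [3], Kunz and Shapiro [4], and Forrester and Nagao [5]. Frahm, Guhr and Müller-Groeling [6] reduced the two-level function to a convenient double integral. They expanded it, and the number variance $\Sigma^2(r)$, for $\Gamma\gg1$, and concluded that $\Gamma$ governs the approach to the Poisson limit at large $r$. For $\beta=1$ the available integral representations [7,8] are much more involved.

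Less is known about the probability $E(n;r)$ that an interval of length $r$ contains exactly $n$ levels, since it involves correlations of all orders. When $\Gamma$ diverges with $N$, smooth linear statistics [9] and the level compressibility [10] have been calculated. The closest work to ours is that of Delapalme *et al.* [11], who used replicas to obtain the counting statistics in that regime, to leading order and for $r$ comparable to $\Gamma$. At finite $\Gamma$, even the spacing distribution has, to our knowledge, been studied only through approximations such as small-matrix surmises [12], and numerically [13].

We prove three statements. They hold for every fixed $\Gamma>0$ and all three values of $\beta$, with the limit $N\to\infty$ taken first.

First, there is a continuous function $c:[0,\infty)\to(0,\infty)$, depending only on $\beta$ and $\Gamma$ and with $c(1)=1$, such that

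$$\boxed{\;E(n;r)=\big[c(n/r)^2+o(1)\big]\;r^{-\frac{\Gamma}{\pi}(1-n/r)^2}\;\frac{r^ne^{-r}}{n!}\;}\tag{1.2}$$

as $r\to\infty$, uniformly in $0\le n\le Ar$ for every fixed $A$. Second, the nearest-neighbor spacing $S$ satisfies

$${\rm Prob}(S>s)\sim c(0)^2\,s^{-\Gamma/\pi}e^{-s},\qquad s\to\infty . \tag{1.3}$$

Third,

$$\Sigma^2(r)=r-\frac{2\Gamma}{\pi}\ln r+{\rm const}+o(1). \tag{1.4}$$

For $\beta=2$, Eq. (1.4) can also be extracted from the form factor of Ref. [4]. Equation (1.2) extends the long-range result of Ref. [6] from the second moment to the distribution itself, including exponentially rare events.

The mechanism is the following. Suppose the unperturbed levels have density $\rho$ inside the interval and density one outside. Level repulsion then moves the levels near both end points inward by $(\Gamma/2\pi)(1-\rho)\ln r$, up to bounded fluctuations. The Poisson cost of compensating for this shift is the power of $r$ in (1.2).

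Section II develops the estimates that make this argument rigorous. Section III treats the counting statistics and Sec. IV the number variance. We discuss the results in Sec. V. Three technical steps are carried out in the appendices.

## II. Brownian motion method

After fixing the notation in Sec. II A, we collect bounds for finitely many levels in Sec. II B. Section II C shows that distant levels act only through a uniform shift. The limit $N\to\infty$ is taken in Sec. II D.

### A. Basic definitions

Let the entries of $H_0$ have a bounded density $p_0$ which is positive and Hölder continuous at the energy $\varepsilon_0$ under study. We measure energies from $\varepsilon_0$ in units of $D=1/[Np_0(\varepsilon_0)]$ and keep $\lambda=\alpha/D$ fixed. The diagonal entries of $H_1$ have variance $1/2$. Each of the $\beta$ real components of an off-diagonal entry has variance $1/4$. Kramers pairs are counted once. We put

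$$\theta=\beta/2,\qquad t=\lambda^2/2,\qquad \tau=\theta t,\qquad \Gamma=2\pi\tau .$$

This is the golden-rule width. For $\beta=2$ it equals $\pi\lambda^2$, as in Ref. [6].

Let $a_1<a_2<\cdots$ be the unfolded eigenvalues of $H_0$. Those of $H$ are distributed as the solution at time $t$ of Dyson's equation [14]

$$dx_i=dB_i+F_i(x)\,ds,\qquad F_i(x)=\sum_{j\ne i}\frac{\theta}{x_i-x_j},\qquad x_i(0)=a_i , \tag{2.1}$$

where the $B_i$ are independent standard Brownian motions. For every real $\beta\ge1$ this equation has a unique strong solution, and the levels never collide [15]. Everything below holds for all such $\beta$.

Angular brackets denote the average over the $B_i$ at fixed $a$, and $\mathbb E$ denotes the full average. We fix $A\ge1$. Constants $C$ may depend on $\beta$, $t$ and $A$, and further dependences are shown as subscripts.

### B. Comparison and displacement bounds

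For two ordered configurations $x$ and $b$, with $e=x-b$, we have

$$F_i(x)-F_i(b)=-\sum_{j\ne i}c_{ij}(e_i-e_j),\qquad c_{ij}=\frac{\theta}{(x_i-x_j)(b_i-b_j)}>0 . \tag{2.2}$$

This identity underlies the coupling method of Ref. [16]. We need four consequences, of which the first three are known. Recall that a linear system $\dot u=M(s)u+g(s)$ preserves $u\ge0$ if $g\ge0$ and the off-diagonal entries of $M$ are nonnegative. When two systems are compared, levels with the same label share their Brownian motion.

*(i) Order* (cf. Ref. [15]). Let $x'$ have one more level than $x$, at the top, and let $x_i'(0)\le x_i(0)$ for all common labels. Then $x_i'(s)\le x_i(s)$ for all $s$. Indeed, by (2.2), $x-x'$ solves a system of the above type, with $g$ supplied by the extra level.

*(ii) Gaps* (Tsai [17]). Let $x'$ be a block of consecutive levels of $x$, evolved without the others. Then $x_i'-x_i$ is nondecreasing in $i$. To see this, note that the gap $y_k=x_{k+1}-x_k$ has the drift

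$$\frac{2\theta}{y_k}-\theta\sum_{j\ne k,k+1}\frac{y_k}{(x_k-x_j)(x_{k+1}-x_j)} .$$

This expression increases with every other gap, and it increases when outer levels are omitted. Hence $y'-y$ also solves a system of the above type.

*(iii) Concentration.* For all real $\kappa$,

$$\big\langle e^{\kappa(x_i(t)-\langle x_i(t)\rangle)}\big\rangle\le e^{\kappa^2t/2}. \tag{2.3}$$

If $B$ is replaced by $B+h$, the change $e$ of the solution obeys $d|e|/ds\le|\dot h|$ by (2.2). Thus $x_i(t)$ is $\sqrt t$-Lipschitz with respect to $\|\dot h\|_{L^2}$. Equation (2.3) is the Gaussian concentration inequality for such functionals [18].

*(iv) Displacement.* For $m$ levels and $0<\delta\le1$ define

$$b_i=\max_{j\le i}\,[a_j+\delta(i-j)],\qquad \nu=\theta(1+\ln m)/\delta . \tag{2.4}$$

Then $b_i\ge a_i$, the gaps of $b$ are at least $\delta$, and $F_i(b)\le\nu$. Put $e_i=x_i-b_i-\nu s$ and take $\kappa>0$. Since $c_{ij}$ is symmetric, (2.2) gives $\sum_ie^{\kappa e_i}[F_i(x)-F_i(b)]\le0$.

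By Itô's formula, $e^{-\kappa^2s/2}\sum_ie^{\kappa e_i}$ is therefore a positive supermartingale with initial value at most $m$. The maximal inequality and Jensen's inequality, optimized over $\kappa$, yield

$$\begin{aligned}&{\rm Prob}\big(x_i(s)\ge b_i+\nu t+y\ \text{ for some } i \text{ and some } s\le t\big)\le m\,e^{-y^2/2t}\quad(y>0),\\&\langle x_i(t)\rangle\le b_i+\nu t+\sqrt{2t\ln m}.\end{aligned}\tag{2.5}$$

Reflection gives the corresponding lower bounds. If every closed unit interval contains at most $\Lambda$ initial levels, the choice $\delta=1/\Lambda$ gives $b_i-a_i\le1$.

### C. Influence of distant levels

Now let $a$ be any locally finite set of initial levels, each with its own Brownian motion. For $p\in a$, let $x_p^I$ be the position at time $t$ of the level starting at $p$, when only the levels starting in the interval $I$ are kept. We write $x_p^R$ for $I=[-R,R]$.

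We call $a$ *$R$-regular* if every closed unit interval contains at most $\ln R$ points of $a\cap[-2R,2R]$. Arbitrarily large gaps are allowed, which is essential for (1.2) at small $n/r$.

Our central estimate is proved in Appendix A. There is $R_0=R_0(\beta,t)$ such that, if $R\ge R_0$, $a$ is $R$-regular, $|p|\le\sqrt R$ and $[-R,R]\subset I\subset[-2R,2R]$, then

$$\Big\langle\Big|x_p^I-x_p^R+\tau\sum_{q\in a\cap I,\ |q|>R}\frac1q\Big|\Big\rangle\le R^{-1/3}. \tag{2.6}$$

Let $L\ge R_0$ be the smallest power of two such that $a$ is $R$-regular for all $R\ge L$, and assume $L<\infty$. Define

$$\Phi(R,R')=-\tau\sum_{q\in a,\ R<|q|\le R'}\frac1q .$$

Summing (2.6) over successive doublings, we find for $R'\ge R\ge\max(L,p^2)$

$$\big\langle|x_p^{R'}-x_p^R-\Phi(R,R')|\big\rangle\le CR^{-1/3}. \tag{2.7}$$

Take $R=\max(L,p^2)$. Regularity gives $|\Phi(1,R)|\le C\ln^2R$, and (2.5) with $\delta=1/\ln R$ gives the same bound for $\langle|x_p^R-p|\rangle$. Therefore

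$$\big\langle|x_p^{R'}-p-\Phi(1,R')|\big\rangle\le C\ln^2(L+|p|). \tag{2.8}$$

If $\Phi(1,R')$ converges as $R'\to\infty$, then $x_p^{R'}$ converges in mean to a limit $X_p$. These limits are weakly ordered like their starting points. They inherit (2.3), (2.7), (2.8) and the comparisons (i) and (ii).

The construction commutes with reflections and translations. For a translation by $u$, apply (2.6) to $I=[-3R/2,3R/2]$ and to $I+u$. The two sums differ by $O(\ln R/R)$.

Infinite Dyson dynamics have been constructed before [17,19]. What we need here is the quantitative form (2.7).

### D. Random initial spectra and the limit $N\to\infty$

All random configurations used below are of the following type. They have at most two fixed points. Their random part is an independent superposition of a Poisson process and finitely many i.i.d. points, with total intensity $\varrho(q)\le2A$. For the random part,

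$${\rm Prob}(\text{at least $k$ points in } I)\le\frac{(2A|I|)^k}{k!},\qquad \mathbb E\,e^{\sum_qf(q)}\le e^{\int(e^f-1)\varrho}. \tag{2.9}$$

A union bound shows that ${\rm Prob}(L>R)$ decays faster than any power of $R$, uniformly over these ensembles. The variance of $\Phi(R,R')$ is at most $C/R$, and $\Phi-\mathbb E\Phi$ converges almost surely as $R'\to\infty$ by martingale convergence. Thus (2.7) gives

$$x_p^{R'}-x_p^R-\mathbb E\Phi(R,R')\to0\quad\text{in probability as }R\to\infty . \tag{2.10}$$

This is uniform in $R'\ge R$ and over ensembles in which the chosen point $p=p(a)$ is tight. From now on we label the points so that $a_0\le0<a_1$, and write $X_i=X_{a_i}$.

For the unit Poisson process, $\mathbb E\Phi=0$, and the $X_i$ form a stationary point process of intensity one. For the model (1.1), $\varrho(q)=p_0(\varepsilon_0+Dq)/p_0(\varepsilon_0)$. As $N\to\infty$, its initial levels in $[-R,R]$ converge in total variation to the unit Poisson process, and

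$$\mathbb E\Phi(R,\infty)\to\mu=-\tau\,{\rm PV}\!\int\frac{p_0(\varepsilon_0+y)}{p_0(\varepsilon_0)}\frac{dy}{y}$$

for every fixed $R$. By (2.10), any finite set of labelled eigenvalues converges jointly in law to the corresponding $X_i+\mu$. The levels are ordered and $X_i\to\pm\infty$ as $i\to\pm\infty$, so the point processes converge. Stationarity removes the shift $\mu$. Hence $\{X_i\}$ is the unfolded spectrum of (1.1) for $N\to\infty$, and (1.2)–(1.4) are statements about it.

Rare events require exponential moments. Suppose that $a_0=0$ is a fixed point and that $\varrho=1$ outside a bounded set. With $\bar v=\mathbb E\Phi(1,\infty)$, Appendix B shows that for all $\kappa,\epsilon>0$

$$\mathbb E\,e^{\kappa|X_0-\bar v|}\le C_\kappa,\qquad \mathbb E\,e^{\kappa[X_1-\bar v-(1+\epsilon)a_1]}\le C_{\kappa,\epsilon}. \tag{2.11}$$

As a first application, take the unit Poisson process and consider the net number of levels that cross the energy $x$,

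$$J(x)=\sum_{p\in a}\big[\mathbf 1(X_p>x)-\mathbf 1(p>x)\big].$$

The final and initial numbers of levels in $(0,r]$ are related by

$$\mathcal N(r)=\mathcal N_0(r)+J(0)-J(r). \tag{2.12}$$

If $J(0)\ge k$, then either $[-\delta k,0]$ contains $k$ initial levels, or some $p<-\delta k$ moves by more than $|p|$. By (2.9), the Mecke formula [20] and (2.11), this has probability at most $(e\delta)^k+C_\kappa e^{-\kappa\delta k}$. We choose $\delta$ small and then $\kappa$ large, and argue likewise for $-J(0)$. It follows that $J(0)$ has exponential moments of all orders.

## III. Counting statistics

We first write $E(n;r)$ as an integral over the initial distance between the two levels that enclose the interval. We then show that the two end points decouple, and evaluate the integral.

### A. Integral representation

The event $\mathcal N(r)=n$ occurs exactly when there is an index $i$, necessarily unique, with $X_i\le0<X_{i+1}$ and $X_{i+n}\le r<X_{i+n+1}$. We sum over $i$ with the Mecke formula and translate $a_i$ to the origin. The initial gaps are then independent exponential variables, so $\sigma=a_{n+1}$ has the density $\Pi_n(\sigma)=\sigma^ne^{-\sigma}/n!$. This gives

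$$E(n;r)=\int_0^\infty\Pi_n(\sigma)\,\mathbb E_\sigma W\,d\sigma,\qquad W=\big|\{x:\ X_0\le x<X_1,\ X_n\le x+r<X_{n+1}\}\big|, \tag{3.1}$$

where $|\cdot|$ is Lebesgue measure. Under $\mathbb E_\sigma$ there are fixed points at $0$ and $\sigma$, $n$ independent uniform points between them, and a unit Poisson process outside.

For $n\le Ar$ and $\sigma\ge r/2$ this ensemble is of the type considered in Sec. II D. For $1\le R<\sigma$, direct integration gives

$$\mathbb E_\sigma\Phi(R,\infty)=v(\sigma)-\tau\Big(1-\frac n\sigma\Big)\ln R-\frac\tau\sigma,\qquad v(\sigma)=\tau\Big(1-\frac n\sigma\Big)\ln\sigma . \tag{3.2}$$

We subtract the shift $v(\sigma)$ at both ends. For $i=0,1$ put

$$U_i=X_i-v(\sigma),\qquad U_i'=\sigma-X_{n+1-i}-v(\sigma),\qquad y=\sigma-r-2v(\sigma).$$

By reflection, $(U_0',U_1')$ has the same law as $(U_0,U_1)$. In these variables

$$W=\big|\{\xi:\ U_0\le\xi<U_1,\ \ U_0'<y-\xi\le U_1'\}\big|\le(y-U_0-U_0')_+ . \tag{3.3}$$

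### B. Contribution of the end points

Consider a single density step. It consists of a point $a_0=0$, a unit Poisson process to its left, and a Poisson process of intensity $\rho\ge0$ to its right. By (2.10), the limits in probability

$$V_i=\lim_{R\to\infty}\big[x_{a_i}^R-\tau(1-\rho)\ln R\big],\qquad i=0,1,$$

exist. For $\rho=0$ there is no point $a_1$, and we set $V_1=+\infty$. The amplitude in (1.2) is

$$c(\rho)=\mathbb E\int_{V_0}^{V_1}e^{(\rho-1)\xi}\,d\xi . \tag{3.4}$$

In particular $c(0)=\mathbb E\,e^{-V_0}>0$. For $\rho>0$, Eq. (2.8) gives $\langle V_1-V_0\rangle\ge a_1-C\ln^2(L+a_1)$. The right side is positive with positive probability, because conditioning on $a_1>z$ only removes points and so does not increase $L$. Hence $c(\rho)>0$.

For $\rho=1$ the sequence $X_i-a_i$ is stationary and integrable, so $c(1)=\mathbb Ea_1=1$. Finiteness and continuity of $c$ will follow in Sec. III C.

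Now let $\sigma\to\infty$ with $n/\sigma\to\rho$. We claim that under $\mathbb E_\sigma$

$$(U_0,U_1,U_0',U_1')\to(V_0,V_1,V_0',V_1')\quad\text{in law}, \tag{3.5}$$

where $(V_0',V_1')$ is an independent copy of $(V_0,V_1)$.

Suppose first that $\rho>0$, so that $a_1$ is tight. By (2.10) and (3.2), $U_i$ differs from $x_{a_i}^R-\tau(1-\rho)\ln R$ by an error that vanishes in probability when $\sigma\to\infty$ and then $R\to\infty$. The same holds at the other end. For fixed $R$, the initial points in $[-R,R]$ and $[\sigma-R,\sigma+R]$ converge jointly in total variation to two independent steps, one of them reflected. Their Brownian motions are independent, and (3.5) follows.

If $\rho=0$, this argument still applies to $U_0$ and $U_0'$. In that case $a_1\to\infty$ in probability, while $L$ and $\Phi(1,\infty)-v(\sigma)$ are tight. Equation (2.8) then gives $U_1\to+\infty$ in probability, and likewise for $U_1'$.

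### C. Asymptotic evaluation

Take any sequence with $r\to\infty$, $n\le Ar$ and $n/r\to\rho$. In (3.1) substitute

$$\sigma=\sigma_0+w,\qquad\sigma_0=r+2v(r).$$

Since $\sigma_0-r=O(\ln r)$,

$$\ln\frac{\Pi_n(\sigma_0)}{\Pi_n(r)}=\Big(\frac nr-1\Big)(\sigma_0-r)+O\Big(\frac{\ln^2r}{r}\Big)=-2\tau\Big(1-\frac nr\Big)^2\ln r+o(1). \tag{3.6}$$

For fixed $w$ we have $y\to w$ and $\Pi_n(\sigma_0+w)/\Pi_n(\sigma_0)\to e^{(\rho-1)w}$. The length $W$ is continuous in its arguments, also at $U_1=+\infty$ or $U_1'=+\infty$. It is uniformly integrable by (3.3) and (2.11). Hence (3.5) determines the limit of $\mathbb E_\sigma W$.

Appendix C provides an integrable majorant in $w$ and shows that the range $\sigma<r/2$ is negligible. By dominated convergence,

$$\frac{E(n;r)}{\Pi_n(\sigma_0)}\to\int dw\,e^{(\rho-1)w}\,\mathbb E\!\int d\xi\;\mathbf 1(V_0\le\xi<V_1)\,\mathbf 1(V_0'<w-\xi\le V_1')=c(\rho)^2<\infty . \tag{3.7}$$

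This holds along every sequence with $n/r\to\rho$. A diagonal argument therefore shows that $c$ is continuous, and compactness of $[0,A]$ makes the convergence uniform. Since $2\tau=\Gamma/\pi$, Eqs. (3.6) and (3.7) prove (1.2).

### D. Spacing distribution and generating function

For $n=0$, Eq. (3.1) is the familiar relation $E(0;r)=\mathbb E(S-r)_+$. Thus $E(0;r)$ is convex, with right derivative $-{\rm Prob}(S>r)$. By (1.2), the convex functions $u\mapsto E(0;s+u)/E(0;s)$ converge to $e^{-u}$ as $s\to\infty$. Their right derivatives at $u=0$ therefore converge to $-1$, which proves (1.3).

For every fixed $z\ge0$ we also obtain

$$\sum_{n\ge0}z^nE(n;r)\sim c(z)^2\,r^{-\frac\Gamma\pi(1-z)^2}\,e^{(z-1)r}. \tag{3.8}$$

Indeed, (2.12) and Hölder's inequality give $\mathbb E\,e^{\kappa\mathcal N(r)}\le e^{C_\kappa r}$ for $r\ge1$, with $C_\kappa$ independent of $A$. The terms with $n>Ar$ are thus negligible if $A$ is large.

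In the remaining terms we insert (1.2). This produces $e^{(z-1)r}$ times an average over a Poisson variable $n$ of mean $zr$. Under that law $|n/r-z|\ln r$ tends to zero in probability and has bounded exponential moments, so $n/r$ may be replaced by $z$.

## IV. Number variance

Formal differentiation of (3.8) at $z=1$ suggests (1.4). An asymptotic relation need not be differentiable, so we give a separate proof. Throughout this section $a$ is the unit Poisson process.

### A. Reduction to a monotone function

For $r\ge0$ let $G(r)=-{\rm Cov}(\mathcal N_0(r),J(0))$, and extend $G$ as an even function. Translation and reflection invariance give

$${\rm Cov}\big(\mathcal N_0(r),J(x)\big)=G(x)-G(r-x). \tag{4.1}$$

By (2.12),

$$\Sigma^2(r)=r-4G(r)+{\rm Var}\big(J(0)-J(r)\big). \tag{4.2}$$

The Poisson process marked with its Brownian motions is mixing, so the last term converges to $2\,{\rm Var}\,J(0)$. It remains to show that $G(r)-\tau\ln r$ converges.

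The function $G$ is nondecreasing on $[0,\infty)$. By the Mecke formula, $-G(r)$ is the integral over $x\in(0,r)$ of the mean change of $J(0)$ when an initial level is added at $x$. Attach the Brownian motions to the labels. By property (i), the addition can only lower each $X_i$. It can therefore only lower

$$J(0)=\#\{i\le0:X_i>0\}-\#\{i\ge1:X_i\le0\}.$$

### B. The logarithmic term

Let $\varphi$ be a smooth even probability density supported in $[-1,1]$. Put $\varphi_R(x)=\varphi(x/R)/R$, and let $\Psi$ be its primitive. Then

$$Y=\int\varphi_R(x)J(x)\,dx=\sum_p\big[\Psi(X_p)-\Psi(p)\big].$$

With $M=R^6$ and $Q(x,y)=[\varphi_R(x)-\varphi_R(y)]/(x-y)$, we claim that

$$\langle Y\rangle=\frac\tau2\sum_{p\ne q;\ |p|,|q|\le M}Q(p,q)+O\big(R^{-1}\ln^CR\big) \tag{4.3}$$

in the $L^2$ norm over $a$. All quantities involved have moments growing at most polynomially in $R$. We may therefore discard events whose probability decays faster than any power of $R$, such as $L>M$.

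We first replace $Y$ by $Y_M=\sum_{|p|\le M}[\Psi(x_p^M)-\Psi(p)]$. A level with $|p|>2R$ contributes to either sum only if it moves by more than $|p|/2$. By (2.5) and (2.11), the event that any of them does so can be discarded. For $|p|\le2R$ we use (2.7), ${\rm Var}\,\Phi(M,\infty)\le C/M$ and $|\Psi'|\le C/R$. The resulting error is $O(R^{-2}\ln R)$.

For the finite system, Itô's formula gives

$$\langle Y_M\rangle=\int_0^tds\,\Big\langle\frac12\sum_p\varphi_R'(x_p(s))+\frac\theta2\sum_{p\ne q}Q(x_p(s),x_q(s))\Big\rangle .$$

By (2.5) we may assume that no level moves by more than $\ln^3M$. The first sum is then $O(R^{-1}\ln R)$. The kernel $Q$ vanishes unless one argument lies in $[-R,R]$, and

$$|\nabla Q|\le \frac{CR^{-2}}{R+|x-y|}.$$

Replacing the positions by their initial values therefore changes the second sum by $O(R^{-1}\ln^CR)$. This proves (4.3).

Now take the covariance of (4.3) with $\mathcal N_0(r)$ for $0<r\le R^{4/3}$. By the Cauchy–Schwarz inequality, the error contributes $O(R^{-1/4})$. By the Mecke formula, the main term contributes

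$$\tau\int_0^rdy\int_{-M}^Mdx\,Q(x,y)=\tau\int\varphi_R(x)\big(\ln|x|-\ln|r-x|\big)dx+O(R/M).$$

Write $\hat G(x)=G(x)-\tau\ln|x|$. Comparison with (4.1) yields

$$(\varphi_R*\hat G)(r)=(\varphi_R*\hat G)(0)+O(R^{-1/4}),\qquad0<r\le R^{4/3}. \tag{4.4}$$

For large $R$ and $R^{5/4}\le r\le2R^{5/4}$, monotonicity gives

$$(\varphi_R*G)(r-R)\le G(r)\le(\varphi_R*G)(r+R).$$

The logarithm varies by $O(R^{-1/4})$ on $[r-2R,r+2R]$. Hence (4.4) implies $\hat G(r)=(\varphi_R*\hat G)(0)+O(R^{-1/4})$ throughout this range.

The oscillation of $\hat G$ on $[r,2r]$ is therefore $O(r^{-1/5})$. This is summable over dyadic $r$, so $\hat G(r)$ converges. With (4.2) and $4\tau=2\Gamma/\pi$ we arrive at (1.4).

## V. Summary and conclusions

Our main result is the counting formula (1.2) with the amplitude (3.4). It implies the spacing tail (1.3) and the generating function (3.8). Together with the number variance (1.4), these formulas show that the Breit–Wigner width fixes the logarithmic correction to Poisson statistics exactly. At given $\Gamma$, the symmetry class affects only the amplitude and the additive constant.

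It is useful to compare (1.4) with Eqs. (4.3) and (4.4) of Ref. [6]. At large $r$, the first-order term there contributes $-(2\Gamma/\pi)\ln r$. The second-order term contributes $-\pi^{-2}\ln r$ and cancels the logarithm of the GUE. The coefficient that remains agrees with the exact unitary result of Ref. [4]. Equation (1.4) shows that it is exact in the other two classes as well.

Equation (1.3) shows that the exponential rate of the spacing tail keeps its Poisson value at every finite coupling. The factor $s^{-\Gamma/\pi}$ comes from the repulsion of levels at all distances up to $s$. It is therefore absent from the $2\times2$ surmises of Ref. [12].

We have not evaluated $c(\rho)$ or the constant in (1.4) in closed form. Our estimates are also not uniform as $\Gamma\to\infty$. They do not describe the scale $r\sim\sqrt\Gamma$ of Ref. [6] or the joint limit considered in Ref. [11].

## Appendix A: Proof of Eq. (2.6)

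Put $\Lambda=\ln R$ and $\ell=\Lambda^3$, and take $R$ large. Let $x$ be the system started from $a\cap I$; it has $m\le5R\Lambda$ levels. Let $x'$ be the system started from $a\cap[-R,R]$, with label set $\mathcal J$. In this appendix the level starting at $p$ has the label $0$.

Let $\Omega$ be the event that, up to time $t$, every level of both systems stays at distance less than $\ell$ from its starting point. By (2.5) with $\delta=1/\Lambda$, its complement has probability at most $e^{-\Lambda^5}$, and each displacement has $L^2$ norm at most $C\Lambda^2$. The sum in (2.6) is $O(\Lambda)$. So the complement of $\Omega$ contributes less than $1/R$ to (2.6).

*Close encounters.* Define

$$\eta_i=\sum_{j\ne i,\ |a_j-a_i|<4\ell}\frac1{|x_j-x_i|}.$$

We first show that, for every $i$,

$$\Big\langle\mathbf 1_\Omega\int_0^t\eta_i\,ds\Big\rangle\le\Lambda^C. \tag{A1}$$

Take $b$ from (2.4) with $\delta=1/\Lambda$. Put $e_j=x_j-b_j$, $h=8\ell\Lambda$ and $\omega_j=e^{-|j-i|/h}$. Stop at time $t$, or earlier when some level of $x$ has moved by $\ell$. Until then $|e_j|\le2\ell$. The drift of $\frac12\sum_j\omega_je_j^2$ is

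$$\frac12\sum_j\omega_j+\theta\sum_{j<k}\frac{\omega_ke_k-\omega_je_j}{x_k-x_j}.$$

For $k-j>h$ we have $x_k-x_j\ge(k-j)/(2\Lambda)$. The corresponding fraction is at most $4\ell\Lambda(\omega_j+\omega_k)/(k-j)$.

For $k-j\le h$, put $\omega=\min(\omega_j,\omega_k)$. Then $|\omega_k-\omega_j|\le2\omega(k-j)/h$. Since $b_k-b_j\ge(k-j)/\Lambda$,

$$\omega_ke_k-\omega_je_j\le\omega(e_k-e_j)+\omega\,\frac{k-j}{2\Lambda}\le\omega\Big[x_k-x_j-\frac1{2\Lambda}\Big].$$

The drift is consequently at most

$$\Lambda^C-\frac{\theta}{2\Lambda}\sum_{0<k-j\le h}\frac{\min(\omega_j,\omega_k)}{x_k-x_j}.$$

The stopped process is nonnegative and starts below $\Lambda^C$, and its martingale part has mean zero. The mean time integral of the last sum is therefore at most $\Lambda^C$. Every pair occurring in $\eta_i$ has $|j-i|\le h$ and weight at least $1/e$, which proves (A1).

*An averaged displacement.* For $i<j$ in $\mathcal J$ define

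$$u_i=x_i'-x_i,\qquad\psi_{ij}=\frac1{x_j-x_i}-\frac1{x_j'-x_i'},\qquad f_i=\sum_{k\notin\mathcal J}\frac\theta{x_i-x_k},\qquad f=-\sum_{k\notin\mathcal J}\frac\theta{a_k}.$$

We have to bound $\langle|u_0(t)+tf|\rangle$. By property (ii), $u_i$ is nondecreasing in $i$ and $\psi_{ij}\ge0$. The Brownian motions cancel in $u$, and

$$\dot u_i=\theta\sum_{j>i}\psi_{ij}-\theta\sum_{j<i}\psi_{ji}-f_i .$$

On $\mathcal J$ choose the weights $\chi_i=\mathcal Z^{-1}e^{-(a_i-p)/\sqrt R}$ for $i\ge0$ and $\chi_i=0$ for $i<0$. The constant $\mathcal Z\ge1$ normalizes their sum to one. Monotonicity gives $u_0\le\sum_i\chi_iu_i$, and

$$\frac d{ds}\sum_i\chi_iu_i=\theta\sum_{i<j}(\chi_i-\chi_j)\psi_{ij}-\sum_i\chi_if_i .$$

Pairs with $i<0$ make a nonpositive contribution. For $i\ge0$ we use $\chi_i-\chi_j\le\chi_i(a_j-a_i)/\sqrt R$. This gives

$$u_0(t)+tf\le\int_0^tds\sum_{i\ge0}\chi_i\Big[\frac\theta{\sqrt R}\sum_{j>i}(a_j-a_i)\psi_{ij}+|f_i-f|\Big]. \tag{A2}$$

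On $\Omega$ we estimate the terms as follows.

- If $a_j-a_i\ge4\ell$, then $\psi_{ij}\le16\ell/(a_j-a_i)^2$. Otherwise we use $\psi_{ij}\le1/(x_j-x_i)$. Thus $\sum_{j>i}(a_j-a_i)\psi_{ij}\le C\ell\Lambda^2+4\ell\eta_i$.
- If $0\le a_i-p\le2\Lambda\sqrt R$, then $f_i-f$ is a sum of $O(R\Lambda)$ terms, each of size $O(\Lambda\sqrt R/R^2)$. Thus $|f_i-f|\le C\Lambda^2/\sqrt R$.
- The remaining labels have total weight at most $me^{-2\Lambda}\le5\Lambda/R$. For them we use $|f_i-f|\le\theta\eta_i+C\Lambda^2$.

Together with (A1), these bounds give $\langle\mathbf 1_\Omega\,(u_0(t)+tf)_+\rangle\le\Lambda^CR^{-1/2}$. The reflected argument bounds the negative part. For $R\ge R_0$ the total is at most $R^{-1/3}$, as claimed.

## Appendix B: Proof of Eq. (2.11)

By (2.3), it suffices to prove (2.11) with $X_i$ replaced by $\langle X_i\rangle$. Let

$$K_i=\sup_{k\ge0}\,[\delta k-(a_i-a_{i-k})].$$

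We apply (2.5) and (2.7) at $R=\max(L,a_i^2)$. Regularity gives $|\Phi(L,R)|\le C\ln^2(2+|a_i|)$. Hence

$$\langle X_i\rangle-a_i-\bar v\le K_i+C_\delta\ln L+C_\delta\ln^2(2+|a_i|)+\tau T_L+|\Phi(1,\infty)-\bar v|, \tag{B1}$$

where $T_l=\sum_{q\in a,\,1<|q|\le l}1/|q|$. By Hölder's inequality we may treat the terms separately.

- If $K_0>y\ge0$, then for some $k>y/\delta$ the interval $[-\delta k,0)$ contains $k$ points, at least $k-1$ of them random. By (2.9) this has probability at most $\sum_{k>y/\delta}e^k(2A\delta)^{k-1}$. So any prescribed exponential moment of $K_0$ is bounded if $\delta$ is small enough. Moreover $K_1\le K_0+\delta$.
- All exponential moments of $\ln L$ are bounded, since all moments of $L$ are.
- By (2.9), $\mathbb E\,e^{2\kappa T_l}\le C_\kappa l^{C_\kappa}$. Summing over the dyadic values of $L$ gives $\mathbb E\,e^{\kappa T_L}\le\sum_l[{\rm Prob}(L=l)\,\mathbb E\,e^{2\kappa T_l}]^{1/2}\le C_\kappa$.
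- The last term of (B1) has bounded exponential moments by (2.9), because $\int_{|q|>1}q^{-2}dq<\infty$.

Finally, $C_\delta\ln^2(2+a_1)\le\epsilon a_1+C_{\delta,\epsilon}$. This proves the upper bounds for $X_0$ and $X_1$. The lower bound for $X_0$ follows by reflection.

## Appendix C: Dominated convergence in Eq. (3.7)

Fix $\epsilon=1/(12A)$. For $\sigma\ge r/2$ we have $|v'(\sigma)|\le C\ln r/r$, and $y-w=2[v(r)-v(\sigma)]$. For large $r$ it follows that

$$|y-w|\le\epsilon|w|+1,\qquad \frac n{\sigma_0}\le2A,\qquad\frac{\Pi_n(\sigma)}{\Pi_n(\sigma_0)}=\Big(\frac\sigma{\sigma_0}\Big)^ne^{-w}\le e^{2A|w|}. \tag{C1}$$

By (3.2), $\bar v=v(\sigma)-\tau/\sigma$, so (2.11) applies to the variables $U_i$ and $U_i'$.

*The range $w\le0$, $\sigma\ge r/2$.* Equations (3.3) and (2.11) give $\mathbb E_\sigma W\le C_\kappa e^{-\kappa|w|}$ for every $\kappa$. With (C1) this provides an integrable majorant.

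*The range $w>0$.* Here $W$ vanishes unless $y\le U_1+U_1'$. Let $g=a_1+(\sigma-a_n)$ be the sum of the two end gaps, and put $Z=U_1+U_1'-(1+\epsilon)g$. By (C1), $W>0$ implies

$$g\ge(1-3\epsilon)w\qquad\text{or}\qquad Z\ge\epsilon w-1 .$$

By (2.11), the upper tails of $Z$ and of $|U_0|+|U_0'|$ decay faster than any exponential. Using (3.3), we obtain

$$\mathbb E_\sigma W\le C(1+w)\,{\rm Prob}\big(g\ge(1-3\epsilon)w\big)+C_\kappa e^{-\kappa w}. \tag{C2}$$

For $n\ge2$, $g$ has the law of the second smallest of $n$ uniform points in $(0,\sigma)$. Hence, for $0\le z<\sigma$,

$${\rm Prob}(g\ge z)\le(1-z/\sigma)^{n-1}(1+nz/\sigma).$$

For $n=0,1$ this bound is trivial. We take $z=(1-3\epsilon)w$, so that $\sigma-z=\sigma_0+3\epsilon w$, and find

$$\frac{\Pi_n(\sigma)}{\Pi_n(\sigma_0)}\,{\rm Prob}(g\ge z)\le e^{-w}\,\frac\sigma{\sigma_0}\Big(1+\frac{3\epsilon w}{\sigma_0}\Big)^{n}(1+2Aw)\le(1+w)(1+2Aw)\,e^{-w/2}.$$

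The last term of (C2) is handled by (C1) with $\kappa>2A$.

*The range $\sigma<r/2$.* Here we use $W\le(X_{n+1}-X_0-r)_+$. By property (ii), $X_{n+1}-X_0$ is at most the span of these $n+2$ levels evolved in isolation. That span exceeds $r$ only if one of the two extreme levels moves by more than $r/4$.

We apply (2.5) with $\delta=r^{-1/2}$, for which $b_i-a_i+\nu t\le C\sqrt r\ln r$. This gives $\mathbb E_\sigma W\le e^{-r^2/C}$ for large $r$. Since $\Pi_n$ integrates to one and $\Pi_n(\sigma_0)\ge e^{-Cr}$ for $n\le Ar$, this range does not contribute to (3.7).
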